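\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\TP}{\mathbb{TP}^2}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the tropical hyperbolicity criterion]{A short proof of the hyperbolicity criterion for non-singular real tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14T20, 14P25}

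\begin{document}

\begin{abstract}
We give an elementary proof of Le Texier's criterion for a plane curve near the non-singular tropical limit to be hyperbolic with respect to a point.
The proof compares the imaginary parts of the terms of the equation at a single non-real point, and uses neither tropical intersection theory nor patchworking.
The criterion involves an auxiliary generic point.
We show that testing one such point is not always enough, and we find the extra condition under which it is.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the criterion that reads off the hyperbolicity of a plane curve from its non-singular tropical limit.

\begin{definition}
A real form $F(x_0,x_1,x_2)$, or the curve it defines, is \emph{hyperbolic with respect to} a real point $p$ if $F(p)\neq 0$ and, for each real vector $y$, all roots of $s\mapsto F(y+sp)$ are real.
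\end{definition}

The basic properties of hyperbolic forms go back to G{\aa}rding \cite{Gar}, and the topology of hyperbolic plane curves is described by Helton and Vinnikov \cite{HV}.
For curves that are hyperbolic with respect to the whole positive orthant, Speyer \cite{Spe} identified the tropical limits as honeycombs.
Br\"and\'en \cite{Bra} and Rinc\'on, Vinzant and Yu \cite{RVY} obtained related results in higher dimension and codimension.
Le Texier \cite[Theorem 1.5]{LT} treated hyperbolicity with respect to one point, for curves near a non-singular real tropical curve $(C,\E)$.

His criterion uses the following subdivision; the other notions are recalled in Sections \ref{SecTrop} and \ref{SecReal}.
Put $\eta_0=(-1,-1)$, $\eta_1=(1,0)$ and $\eta_2=(0,1)$.
For $v\in\R^2\setminus C$, the half-lines $\tau_j=v+\R_{\geq0}\eta_j$ cut the plane into three closed sectors, and $\sigma_j$ is the sector opposite to $\tau_j$ (Figure \ref{FigConic}).
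The point $v$ is \emph{generic} if the $\tau_j$ avoid the vertices of $C$ and are transverse to the edges they meet.
Given a generic point $v$ and an orthant $\varepsilon$, Le Texier's conditions are the following, for $j=0,1,2$.
\begin{enumerate}[label=(H\arabic*)]
\item At each vertex of $C$ in $\Int\sigma_j$, one of the edges is parallel to $\eta_j$.
\item If an edge $e$ with primitive direction $\vec e$ meets $\tau_j$ and $|\det(\vec e\,|\,\eta_j)|=2$, then $\varepsilon\in\E_e$.
\item Let $e$ be a bounded edge that is parallel to $\eta_j$ and meets $\sigma_j$.
If $e\subset\sigma_j$, then $e$ is twisted.
If not, then $e\cap\sigma_j$ is relatively non-twisted with respect to the real tropical line $(L,\E')$ through $(v,\varepsilon)$ that has an edge $e'\supset e\cap\sigma_j$ with $\E'_{e'}=\E_e$.
\end{enumerate}
We also consider one further condition.
\begin{enumerate}[label=(H0)]
\item No edge of $C$ meets two of the half-lines $\tau_j$.
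\end{enumerate}

\begin{theorem}[Theorem \ref{ThMain}]\label{ThIntro}
Let $(C,\E)$ be a non-singular real tropical curve of degree $d$ in $\TP$, let $D$ be a component of $\TP\setminus C$, and let $v'\in D$.
For any curve near the tropical limit $(C,\E)$ and any point near the tropical limit $(v',\varepsilon)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The curve is hyperbolic with respect to the point.
\item Conditions \textup{(H1)--(H3)} hold at every generic point $v\in D$.
\item Conditions \textup{(H0)--(H3)} hold at some generic point $v\in D$.
\end{enumerate}
\end{theorem}

The statement in \cite{LT} asks for (H1)--(H3) at ``a'' generic point of $D$.
Read as ``every generic point'', it is the equivalence of (a) and (b).
Read as ``one generic point'', its ``if'' part already fails for a conic (Example \ref{ExConic}), and (c) shows that (H0) is exactly what is missing.

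The only earlier proof we know is that of \cite{LT}.
It intersects $C$ with every real tropical line through $(v,\varepsilon)$.
This requires lifting results of Brugall\'e and L\'opez de Medrano \cite{BL} and three real intersection theorems \cite[Proposition 4.6, Theorems 1.3 and 1.4]{LT}.
Viro's patchworking theorem and the topology of hyperbolic curves are used to pass from $v'$ to $v$.

Our starting point is that $F$ is hyperbolic with respect to $(1,1,1)$ exactly when it has no zero of the form $x=(y_0+i,y_1+i,y_2+i)$ with $y$ real.
At such a point the large coordinates are almost real, so the smallest coordinate controls the imaginary part of a monomial.
The sectors $\sigma_j$ record which coordinate is smallest, and (H0)--(H3) prevent the largest imaginary parts from cancelling.
Both halves of (H3) become one inequality (Lemma \ref{LemEdge}).
Conversely, when a condition fails, we choose $y_1,y_2$ and solve for $x_0$.
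Beyond the basic description of tropical curves, we quote only G{\aa}rding's theorem and the Tarski--Seidenberg principle.

Several ingredients are borrowed.
The description of hyperbolicity by imaginary parts is classical; see J\"orgens and Theobald \cite{JT}.
The use of Tarski's principle over Puiseux series follows \cite{Spe}, and obstructions coming from initial forms appear in \cite{RVY}.
Twists are expressed through signs in \cite{BIMS,LT,MPS}, and the four monomials displayed in Lemma \ref{LemEdge} are those of the local equations in \cite{LT}.

Sections \ref{SecTrop} and \ref{SecReal} fix the notation.
Section \ref{SecIm} contains three lemmas on imaginary parts, and Section \ref{SecHyp} proves the theorem.

\section{Tropical curves}\label{SecTrop}

The material of this section and the next is standard; see \cite{BIMS} and \cite[Sections 2 and 3]{LT}.

\subsection{Puiseux series}

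Let $\K$ be the field of locally convergent generalised Puiseux series in $t$, with complex coefficients and real exponents.
The valuation $\val$ is the least exponent.
The series with real coefficients form a real closed field $\K_\R$, ordered by the sign for small $t>0$, and $\K=\K_\R(i)$ is algebraically closed.
So $\bar f$, $|f|$ and $\im f$ make sense for $f\in\K$.

\begin{notation}
We write $f=O(g)$, $f=o(g)$, $f\asymp g$ or $f\sim g$ if $f=hg$ with, respectively, $\val h\geq0$, $\val h>0$, $\val h=0$ or $\val(h-1)>0$.
If $f,g\in\K_\R$ and $f\sim g$, then $f$ and $g$ have the same sign.
\end{notation}

A vector $x\in\K^3\setminus\{0\}$ has tropicalisation $\Trop(x)=[u_0:u_1:u_2]\in\TP$, where $u_j=-\val x_j$.
The points with finite coordinates are identified with $\R^2$ by $(u_1-u_0,u_2-u_0)$, so that increasing $u_j$ moves a point in the direction $\eta_j$.

\subsection{Dominant terms and the dual subdivision}

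Let $F$ be a form of degree $d$ over $\K_\R$.
A term $T$ of $F$ is \emph{dominant} at $\Trop(x)$ if $T'(x)=O(T(x))$ for all terms $T'$ of $F$.
The \emph{tropical curve} $C$ of $F$ is the set where at least two terms are dominant.
It contains the tropicalisation of every zero of $F$.
We always assume that $C$ is \emph{non-singular of degree $d$}: the sets of exponents of dominant terms span the cells of a unimodular triangulation of the triangle with vertices $(d,0,0)$, $(0,d,0)$, $(0,0,d)$.

Thus one term is dominant on each component of $\TP\setminus C$, two in the interior of an edge, and three at a vertex.
In $\R^2$ the components are convex, the outgoing primitive directions at a vertex add up to zero, and each unbounded edge goes to infinity in one of the directions $-\eta_j$.

The two terms dominant on an edge $e$ will be written
\[
T \quad\text{and}\quad MT,\qquad M=c\,x_0^{w_0}x_1^{w_1}x_2^{w_2},\quad c\in\K_\R^\times .
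\]
The vector $w$ is primitive and $w_0+w_1+w_2=0$.
Exchanging the two terms inverts $M$.
Since $\vec e=\pm(-w_2,w_1)$, we have
\[
|\det(\vec e\,|\,\eta_j)|=|w_j| \qquad (j=0,1,2).
\]
In particular, an edge with some $|w_j|\geq 2$ is bounded.

\begin{lemma}[cf.\ {\cite[Lemma 5.21]{LT}}]\label{LemVertex}
A vertex has an edge parallel to $\eta_j$ if and only if its three edges satisfy $|w_j|\leq1$.
\end{lemma}

\begin{proof}
Consider the degrees in $x_j$ of the three dominant terms.
If two agree, the third differs from them by $1$, by unimodularity.
Conversely, three integers at mutual distance at most $1$ cannot be distinct.
\end{proof}

\section{Real tropical curves}\label{SecReal}

\subsection{Real phase structures}

An \emph{orthant} $\varepsilon\in(\Z/2\Z)^2$ is a choice of signs for $x_1/x_0$ and $x_2/x_0$.
For an edge $e$, let $\E_e$ be the set of the two orthants on which $M<0$.
The family $\E=(\E_e)_e$ is a \emph{real phase structure}, the pair $(C,\E)$ is a \emph{real tropical curve}, and $F$ is a \emph{realisation} of it.
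The curve passes \emph{through} $(v,\varepsilon)$ if $v$ lies on an edge $e$ with $\varepsilon\in\E_e$.
A \emph{realisation} of $(v,\varepsilon)$ is a point $p$ over $\K_\R$, in the closure of the orthant $\varepsilon$, with $\Trop(p)=v$.
Evaluating realisations at a sufficiently small $t>0$ gives curves and points \emph{near the tropical limit}.

\subsection{Twists and relative twists}

Let $q$ be a vertex of an edge $e$, and fix an orthant in $\E_e$.
Exactly one other edge $f$ at $q$ has this orthant in $\E_f$.
We call it the \emph{continuation} of $e$ at $q$.

\begin{definition}
A bounded edge is \emph{twisted} if its two continuations lie on opposite sides of the line that it spans.
Now let edges $e,e'$ of two real tropical curves satisfy $\E_e=\E'_{e'}$ and overlap in a segment joining a vertex of $e$ to a vertex of $e'$.
This segment is \emph{relatively twisted} if the continuations of $e$ and $e'$ at these vertices lie on opposite sides of the line that it spans (see \cite[Section 4.3]{LT}).
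\end{definition}

\begin{lemma}\label{LemSign}
Suppose that, up to a common factor at each end, the dominant terms at the two ends of the edge or segment are $1,M,N$ and $1,M,N'$.
Then it is twisted, or relatively twisted, if and only if $NN'<0$ on the chosen orthant.
\end{lemma}

\begin{proof}
We have $M<0$ on this orthant.
At the first end, the continuation therefore borders the component where $1$ is dominant if $N<0$, and the component where $M$ is dominant if $N>0$.
These lie in the half-planes $M=o(1)$ and $1=o(M)$ respectively.
The same applies to $N'$.
\end{proof}

By unimodularity $NN'$ is a constant times a power of $M$, so the choice of orthant in $\E_e$ does not matter.

\section{Imaginary parts}\label{SecIm}

\subsection{Hyperbolicity and non-real zeros}

Over $\R$ or $\K_\R$, homogeneity shows that $F$ is hyperbolic with respect to $p$ if and only if
\begin{equation}\label{EqHyp}
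F(y+ip)\neq0\quad\text{for every real vector } y .
\end{equation}
We use two classical results.
\begin{itemize}
\item \emph{G{\aa}rding's theorem} \cite{Gar} (see also \cite{Ren}).
A form over $\R$ that is hyperbolic with respect to $p$ is hyperbolic with respect to every point in the connected component of $p$ in $\{F\neq0\}$.
\item \emph{The Tarski--Seidenberg principle} \cite[Section 5.2]{BCR}.
A first-order formula in the language of ordered fields is equivalent, over all real closed fields at once, to a Boolean combination of sign conditions on integer polynomials.
\end{itemize}
Hyperbolicity is a first-order condition on $p$ and the coefficients of $F$.
So for small $t>0$ it holds after evaluation at $t$ if and only if it holds over $\K_\R$.
We may therefore work over $\K_\R$.

\begin{lemma}\label{LemMove}
Fix a component $D$ of $\TP\setminus C$ and an orthant $\varepsilon$.
Among the realisations of the points $(u,\varepsilon)$ with $u\in D$, the form $F$ is hyperbolic with respect to all or to none.
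\end{lemma}

\begin{proof}
Change signs so that $\varepsilon$ is the positive orthant, and let $T$ be the term dominant on $D$.
All these realisations are represented in
\[
U=\Bigl\{x : x_0,x_1,x_2\geq0,\ |T(x)|>\sum_{T'\neq T}|T'(x)|\Bigr\},
\]
where $T'$ runs through the other terms of $F$.
For a form over $\R$, the set $U$ is connected: its points with positive coordinates are dense in it and form a convex set in logarithmic coordinates.
As $F$ has no zero in $U$, G{\aa}rding's theorem shows that $F$ is hyperbolic with respect to all points of $U$ or none.
This is a first-order statement, so it also holds over $\K_\R$.
\end{proof}

In the next lemma and its applications, $o(1)$ stands for a Laurent polynomial in $x_0$ whose coefficients are all $o(1)$.

\begin{lemma}\label{LemTest}
Let $F$ be hyperbolic with respect to $(1,1,1)$, with $\Trop(1,1,1)\notin C$.
Fix $x_1=y_1+i$ and $x_2=y_2+i$ with $y_1,y_2\in\K_\R$.
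Suppose that
\[
\frac{F}{\kappa T}=g(x_0)+o(1)
\]
for a term $T$ of $F$, some $\kappa\in\K^\times$ and some non-zero $g\in\CC[x_0^{\pm1}]$.
Then $g$ has no root $s$ with $\im s>0$.
\end{lemma}

\begin{proof}
Up to a constant and a power of $x_0$, the left-hand side is a product of factors $\alpha x_0-\beta$ with $\min(\val\alpha,\val\beta)=0$.
Reducing these factors modulo $o(1)$ shows that each non-zero root $s$ of $g$ comes from a root $x_0=s+o(1)$ of $F(\,\cdot\,,x_1,x_2)$.
If $\im s>0$, then $\im x=(\im x_0,1,1)$ has the same tropicalisation and orthant as $(1,1,1)$.
By Lemma \ref{LemMove}, the form $F$ is hyperbolic with respect to $\im x$, and $F(x)=0$ contradicts \eqref{EqHyp}.
\end{proof}

\subsection{Imaginary parts of monomials}

\begin{lemma}\label{LemIm}
Let $x_j=y_j+i$ with $y_j\in\K_\R$, numbered so that $x_0=O(x_1)$ and $x_1=O(x_2)$.
Let $N=c\,x_0^{w_0}x_1^{w_1}x_2^{w_2}$ with $c\in\K_\R^\times$ and $w\in\Z^3$.
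\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\im N=O(N/x_0)$, and $\im N=O(N/x_1)$ if $w_0=0$.
\item If $x_0=o(x_j)$, then replacing $x_j$ by $y_j$ changes $N$ by $o(N/x_0)$.
\item If $x_0=o(x_1)$, then $\im N\sim N/x_0$ when $w_0=1$, and $\im N\sim-N/\bar x_0$ when $w_0=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $1/x_j=O(1)$.
Both $\bar x_j/x_j=1-2i/x_j$ and its inverse $1+2i/\bar x_j$ are $1+O(1/x_j)$.
Multiplying such factors to form $\bar N/N$ gives (i).
Part (ii) follows from $y_j/x_j=1-i/x_j=1+o(1/x_0)$.
By (ii), in proving (iii) we may replace $x_1,x_2$ by $y_1,y_2$, and the two formulas then become equalities.
\end{proof}

\section{Hyperbolic real tropical curves}\label{SecHyp}

\subsection{The criterion}

\begin{theorem}[Theorem \ref{ThIntro}]\label{ThMain}
Let $F$ realise a non-singular real tropical curve $(C,\E)$ of degree $d$.
Let $p$ realise $(v',\varepsilon)$, where $v'$ lies in a component $D$ of $\TP\setminus C$.
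The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The form $F$ is hyperbolic with respect to $p$.
\item Conditions \textup{(H1)--(H3)} hold at every generic point $v\in D$.
\item Conditions \textup{(H0)--(H3)} hold at some generic point $v\in D$.
\end{enumerate}
In this case \textup{(H0)} also holds at every generic point of $D$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[dashed] (0,0)--(6,0) node[right]{$\tau_1$};
\draw[dashed] (0,0)--(0,6) node[above]{$\tau_2$};
\draw[dashed] (0,0)--(-2.5,-2.5) node[below left]{$\tau_0$};
\draw[thick] (-3,2)--(-1,2)--(2,-1)--(2,-3);
\draw[thick] (2,-1)--(3,-1)--(3,-3) (3,-1)--(6,2);
\draw[thick] (-1,2)--(-1,3)--(-3,3) (-1,3)--(2,6);
\fill (0,0) circle (3pt);
\node at (0.2,-0.5) {$v$};
\node at (3,3) {$\sigma_0$};
\node at (-2.2,0.3) {$\sigma_1$};
\node at (0.3,-2.2) {$\sigma_2$};
\end{tikzpicture}
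\caption{The three sectors, and the conic of Example \ref{ExConic}.}
\label{FigConic}
\end{figure}

\begin{example}\label{ExConic}
Condition (H0) cannot be dropped from (c).
Take $p=(1,1,1)$ and
\[
F=x_0^2+t\,x_1x_2+t^2x_0(x_1+x_2)+t^5(x_1^2+x_2^2).
\]
The tropical curve is non-singular and $v=(0,0)$ is generic (Figure \ref{FigConic}).
The vertices $(2,-1),(3,-1)\in\sigma_2$ have vertical edges, and the vertices $(-1,2),(-1,3)\in\sigma_1$ have horizontal edges, so (H1) holds.
Every crossing with a half-line $\tau_j$ has determinant $\pm1$, and no bounded edge parallel to $\eta_j$ meets $\sigma_j$, so (H2) and (H3) are vacuous.
But the line $x_1=x_2$ contains $p$, and $F(s,1,1)=s^2+2t^2s+t+2t^5$ has no real root.
\end{example}

Generic points are dense in $D$.
When working with one of them, $v$, Lemma \ref{LemMove} allows us to take for $p$ a realisation of $(v,\varepsilon)$.
The substitution $x_j\mapsto p_jx_j$ translates $C$ and relabels the orthants.
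We may thus assume that
\[
p=(1,1,1),\qquad v=(0,0),\qquad \varepsilon\text{ is the positive orthant.}
\]
This setting is symmetric in the three coordinates, and
\begin{align*}
\Trop(x)\in\Int\sigma_0&\iff x_0=o(x_1)\text{ and }x_0=o(x_2),\\
\Trop(x)\in\tau_2\setminus\{v\}&\iff x_0\asymp x_1\text{ and }x_0=o(x_2).
\end{align*}
By genericity, an edge that meets $\sigma_j$ also meets its interior.

\subsection{Directions of edges}

It is convenient to replace (H0) and (H1) by a single condition.
\begin{enumerate}[label=(H1$'$)]
\item For each $j$, every edge that meets $\sigma_j$ satisfies $|w_j|\leq1$.
\end{enumerate}

\begin{lemma}\label{LemDir}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Condition \textup{(H1$'$)} implies \textup{(H1)}, and \textup{(H0)} and \textup{(H1)} together imply \textup{(H1$'$)}.
\item If \textup{(H1)} holds at every generic point of $D$, then so does \textup{(H0)}.
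\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from Lemma \ref{LemVertex}.
Under (H1), the same lemma shows that an edge with $|w_j|\geq2$ has no vertex in $\sigma_j$.
Such an edge is bounded, so if it meets $\sigma_j$, it crosses both half-lines bounding $\sigma_j$.

(ii) Suppose that some edge meets the positive half-axes $\tau_1$ and $\tau_2$.
It has negative slope and meets $\ell=\R_{\geq0}(1,1)$.
Let $e$ be the first edge of negative slope met by $\ell$.
Negative slope means $w_1w_2>0$, so $|w_0|\geq2$.
As in (i), the edge $e$ has no vertex in $\sigma_0$ and crosses $\tau_1$ and $\tau_2$.

The component bordering $e$ from below is $D$.
Otherwise $\ell$ would enter this convex component, before reaching $e$, through an edge whose line separates $v$ from $e$.
That line would cut $\tau_1$ and $\tau_2$, and so have negative slope, against the choice of $e$.

The lower vertex $q$ of $e$ lies in $\Int\sigma_2$, so it has a vertical edge by (H1).
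The edge $e$ leaves $q$ upwards and to the left, so the third edge leaves to the right.
Hence the points just south-west of $q$ lie in $D$.
For a generic one of them, the sector $\sigma_0$ contains $q$ in its interior.
Since $|w_0|\geq2$, condition (H1) fails there by Lemma \ref{LemVertex}.
\end{proof}

\subsection{The twist condition as an inequality}

\begin{lemma}\label{LemEdge}
Let $e$ be an edge that is parallel to $\eta_0$ and meets $\sigma_0$.
Number $x_1,x_2$ so that $x_1=O(x_2)$ along $e$.
Write the terms dominant on $e$ as $T$ and $-WT$ with $W=\gamma x_2/x_1$, and put $Z=x_0/x_1$.
Then $\gamma=O(1)$ and
\begin{equation}\label{EqEdge}
F/T=1-W+aW^k/Z+bW^lZ+R(Z,W),
\end{equation}
where $a,b\in\K_\R$, $k,l\in\Z$ and the Laurent polynomial $R$ satisfy the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The edge $e$ is given by $W\asymp1$, $a/Z=O(1)$, $bZ=O(1)$.
On $e$, the terms of $R$ of negative, zero and positive degree in $Z$ are $o(a/Z)$, $o(1)$ and $o(bZ)$ respectively.
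\item We have $a=o(1)$ and $ab=o(1)$.
Either $1=o(b)$, or both $b$ and $\gamma$ are $o(1)$.
\item The edge $e$ violates \textup{(H3)} if and only if $a(1+b)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $F/T$ are monomials in $Z$ and $W$.
The line spanned by $e$ is given by $W\asymp1$, so $\gamma=O(1)$, and $-\val Z$ is a coordinate on this line.
By unimodularity, the third dominant term has the form $bW^lZ$ at the vertex of $e$ where this coordinate is largest, and $aW^k/Z$ at the other vertex.
If $e$ is unbounded, the latter vertex is missing, no term has negative degree in $Z$, and we put $a=0$.

(i) The description of $e$ follows.
A term of $R$ of degree zero is not dominant, so it is $o(1)$.
A term $N$ of $R$ of positive degree is $o(bZ)$ at the first vertex.
This persists along $e$, because $N/(bZ)$ has non-negative degree in $Z$.
Negative degrees are handled in the same way from the other vertex.

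(ii) The edge runs from $Z\asymp a$ to $Z\asymp1/b$, so $ab=o(1)$.
On its line, $\sigma_0$ is given by $Z=O(1)$, and the boundary point $Z\asymp1$ is not a vertex.
Hence $a=o(1)$.
Moreover $1=o(b)$ if $e\subset\sigma_0$, and $b=o(1)$ otherwise.
In the latter case $e$ contains the point $Z\asymp W\asymp1$.
This point is not $v$, so $\gamma=o(1)$.

(iii) We may assume that $e$ is bounded, that is, $a\neq0$.
The orthants in $\E_e$ are those where $W>0$.
If $e\subset\sigma_0$, then $e$ is non-twisted exactly when $ab>0$, by Lemma \ref{LemSign}, and here $1+b\sim b$.
Otherwise consider the line
\[
1-W-(1-\gamma)Z=0 .
\]
It contains $p$.
Its tropicalisation has its vertex at $Z\asymp W\asymp1$, and the edge on which $1$ and $-W$ are dominant contains $e\cap\sigma_0$ and has the same orthants as $e$.
So it realises the real tropical line of (H3).
By Lemma \ref{LemSign}, the segment $e\cap\sigma_0$ is relatively twisted exactly when $a(1-\gamma)>0$, and here $1-\gamma\sim1\sim1+b$.
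\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Lemma \ref{LemDir}(ii) gives (b)$\Rightarrow$(c) and the last assertion.

\medskip
\noindent\emph{Proof of} (c)$\Rightarrow$(a).
Condition (H1$'$) holds by Lemma \ref{LemDir}(i).
By \eqref{EqHyp}, we must rule out a zero $x$ of $F$ with $x_j=y_j+i$ and $y_j\in\K_\R$.
Suppose that there is one, and number the coordinates as in Lemma \ref{LemIm}.
The point $u=\Trop(x)$ lies on $C$, so $u\neq v$ and $x_0=o(x_2)$.
There are three cases.

\begin{enumerate}[label=(\Roman*),leftmargin=*,itemsep=4pt]
\item \emph{The point $u$ lies on $\tau_2$.}
Then $x_0\asymp x_1$, and $u$ is interior to an edge $e$ transverse to $\tau_2$.
We may take $w_2<0$.
As $e$ meets $\sigma_0$ and $\sigma_1$, condition (H1$'$) gives
\[
M=c\,P\,x_2^{w_2}\qquad\text{with } P\in\{x_0,\ x_1,\ x_0x_1\}.
\]
The terms of $F/T$ other than $1$ and $M$ are $o(1)$.
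So $M\sim-1$, and $\im M=o(1/x_0)$ by Lemma \ref{LemIm}(i).
By Lemma \ref{LemIm}(ii), both estimates also hold for $c\,P\,y_2^{w_2}$.
This is a real multiple of $P$, whence $\im P=o(P/x_0)$.

For $P=x_0$ or $P=x_1$ this says $1=o(1)$, which is absurd.
For $P=x_0x_1$ it says that $x_0+\bar x_1=y_0+y_1=o(x_1)$.
Then $-1\sim M\sim-c\,|x_1|^2/y_2^2$, so $c>0$ and $\varepsilon\notin\E_e$.
This contradicts (H2).

\item \emph{The point $u\in\Int\sigma_0$ is a vertex, or is interior to an edge not parallel to $\eta_0$.}
By (H1$'$), we can choose a dominant term $T$ so that exactly one dominant term of $F/T$ involves $x_0$, and does so with exponent $\pm1$.
By Lemma \ref{LemIm}, the imaginary part of this term is $\asymp1/x_0$, while that of every other term is $o(1/x_0)$.
So $\im(F/T)\neq0$, a contradiction.

\item \emph{The point $u\in\Int\sigma_0$ is interior to an edge parallel to $\eta_0$.}
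We take the imaginary part of \eqref{EqEdge} and multiply it by $y_1$.
We have $x_1\sim y_1$ and $x_2\sim y_2$, and $W\sim1$ because $F(x)=0$.
Hence
\[
y_1\im(-W)=\frac{\gamma y_1(y_2-y_1)}{|x_1|^2}=1-\gamma+o(1),
\]
and Lemma \ref{LemIm}(iii) gives
\[
y_1\im(aW^k/Z)\sim-a/|Z|^2,\qquad y_1\im(bW^lZ)\sim b .
\]
By Lemmas \ref{LemEdge}(i) and \ref{LemIm}(i), each term of $R$ contributes $o(a/|Z|^2)$, $o(1)$ or $o(b)$.
By Lemma \ref{LemEdge}(ii), we have $1+b\neq0$, and $\gamma$, $o(1)$ and $o(b)$ are all $o(1+b)$.
The equation $\im(F/T)=0$ therefore becomes
\[
a/|Z|^2\sim1+b .
\]
So $a(1+b)>0$, which contradicts (H3) by Lemma \ref{LemEdge}(iii).
\end{enumerate}

\medskip
\noindent\emph{Proof of} (a)$\Rightarrow$(b).
Let $v\in D$ be any generic point.
We prove (H1$'$), which implies (H1), and then (H2) and (H3).
Each time, a failure gives values $x_1=y_1+i$ and $x_2=y_2+i$ that contradict Lemma \ref{LemTest}.

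\begin{enumerate}[label=(\Roman*),leftmargin=*,itemsep=4pt,start=4]
\item \emph{Condition} (H1$'$).
Suppose that an edge $e$ with $w_0\geq2$ meets $\sigma_0$.
Choose $y_1,y_2\in\K_\R$ so that $\Trop(1,y_1,y_2)$ is interior to $e$ and to $\sigma_0$.
Then $x_1\sim y_1$ and $x_2\sim y_2$, so
\[
F/T=1+r\,x_0^{w_0}+o(1)\qquad\text{with } r\in\R^\times .
\]
If $w_0=2$, then $w_1$ is odd, and we choose the sign of $y_1$ so that $r>0$.
In all cases the binomial has a pair of non-real conjugate roots.

\item \emph{Condition} (H2).
Suppose that $e$ meets $\tau_2$, with $|w_2|=2$ and $\varepsilon\notin\E_e$.
By (H1$'$) we may write $M=c\,x_0x_1/x_2^2$, and $c>0$.
The crossing point is $\Trop(1,1,\sqrt c)$, so $1=o(\sqrt c)$.
Taking $y_1=0$ and $y_2=\sqrt c$ gives
\[
F/T=1+i\,x_0+o(1),
\]
and $1+ix_0$ has the root $i$.

\item \emph{Condition} (H3).
Suppose that $a(1+b)>0$ in Lemma \ref{LemEdge}.
Let $H(W)$ be the part of \eqref{EqEdge} of degree zero in $Z$.
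The coefficients of $H(W)-(1-W)$ are $o(1)$.
Hence $H$ changes sign on $[1/2,2]$ and has a root $\mu\sim1$ in $\K_\R$, and $H(W)=H(W)-H(\mu)\sim\mu-W$ whenever $W\asymp1$.
Put
\[
\kappa=\sqrt{a(1+b)},\qquad y_1=\frac{\kappa}{a}=\frac{1+b}{\kappa},\qquad y_2=\frac{\mu y_1}{\gamma}.
\]
Lemma \ref{LemEdge}(ii) gives $\kappa=o(1)$ and $1=o(y_1)$.
Since $\mu-W=i(\mu-\gamma)/x_1$, we get $W\sim1$ and $y_1H(W)=i(1-\gamma)+o(1)$.
At $x_0=1$ we have $a/Z\sim\kappa$ and $bZ=O(\kappa)$.
So by Lemma \ref{LemEdge}(i), the terms of $R$ that involve $x_0$ have coefficients $o(\kappa)$.
Altogether,
\[
\frac{F}{\kappa T}=\frac1{x_0}+\frac{i(1-\gamma)}{1+b}+\frac{b}{1+b}\,x_0+o(1).
\]
By Lemma \ref{LemEdge}(ii), the right-hand side is $1/x_0+x_0+o(1)$ or $1/x_0+i+o(1)$.
Both $1/x_0+x_0$ and $1/x_0+i$ have the root $i$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
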